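\documentclass[english,final]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,cite}

\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\uv}{\boldsymbol{u}}
\newcommand{\Yv}{\boldsymbol{Y}}
\newcommand{\Nv}{\boldsymbol{N}}
\newcommand{\omv}{\boldsymbol{\omega}}
\newcommand{\Ybar}{\overline{\boldsymbol{Y}}}
\newcommand{\Ytil}{\widetilde{\boldsymbol{Y}}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\Lambar}{\overline{\Lambda}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Qsf}{\mathsf{Q}}
\newcommand{\var}{\mathrm{Var}}
\DeclareMathOperator*{\argmax}{arg\,max}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
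\newtheorem{lem}{Lemma}

\begin{document}

\title{Mismatched Decoding: Second-Order Converses and the Failure of the Normal Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the second-order asymptotics of the best codes under a fixed maximum-metric decoder. Existing second-order results for mismatched decoding concern random-coding ensembles and take the form of a normal approximation. It is shown that optimal codes need not obey such an approximation, even when the mismatch is arbitrarily small and causes no loss in capacity. The exact second-order coding rate is determined for a class of discrete memoryless channels formed from an erasure-like component and a noisy component. It is governed by a product of Gaussian distribution functions, and it is discontinuous in the decoding metric. For $K$ parallel channels whose log-likelihoods are wrongly weighted, the same expression is shown to be exact in the limit of widely separated weights. Mismatch can therefore multiply the required block length by a factor approaching $K$ while leaving the capacity unchanged. For parallel Gaussian channels with unequal noise variances, minimum-distance decoding is shown to have a strictly worse second-order term than maximum-likelihood decoding. All of the converses hold for arbitrary codebooks.
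\end{abstract}

\section{Introduction}

In the mismatched decoding problem \cite{CK81,Hui,CN,Merhav,Lapidoth,Monograph}, the receiver is restricted to maximizing a prescribed metric, and only the codebook can be designed. Besides the highest achievable rate, one would like to know how quickly that rate is approached. Under maximum-likelihood (ML) decoding, this is answered by the normal approximation \cite{Strassen,PPV,Hayashi}: the largest code of length $n$ and error probability $\epsilon$ satisfies
\begin{equation}
\log M^*(n,\epsilon)=nC-\sqrt{nV}\,\Qsf^{-1}(\epsilon)+O(\log n), \label{eq:normal}
\end{equation}
where $C$ is the capacity and $V$ is the dispersion.

Scarlett, Martinez and Guill\'en i F\`abregas \cite{SMG} showed that random coding achieves an expansion of the same form under any decoding metric. This leaves open whether optimal codes behave in the same way, i.e. whether a mismatched channel has a dispersion. We show that in general it does not, and we identify what replaces \eqref{eq:normal} for a class of channels and metrics.

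\subsection{System Setup}

We consider memoryless channels with $K\ge2$ independent components $W_1,\dots,W_K$, each used $n$ times. The message $m$ is uniform on $\{1,\dots,M\}$, and its codeword is $(\xv_1^{(m)},\dots,\xv_K^{(m)})$. There is a single encoder, so the components of a codeword may depend on each other in any way. Given the outputs $\Yv_1,\dots,\Yv_K$, the decoder computes
\begin{equation}
\hat m=\argmax_{m'}\prod_{k=1}^K\prod_{i=1}^n q_k\big(x_{k,i}^{(m')},Y_{k,i}\big) \label{eq:decoder}
\end{equation}
for given non-negative functions $q_k$, with ties resolved uniformly at random. We write $p_c\triangleq\PP[\hat m=m]$, and we let $M^*(n,\epsilon)$ be the largest $M$ for which some codebook gives $p_c\ge1-\epsilon$.

The capacity and dispersion of $W_k$ under ML decoding are denoted by $C_k$ and $V_k$. We set $C\triangleq\sum_kC_k$ and $V\triangleq\sum_kV_k$.

A discrete memoryless channel (DMC) $W_k$ is called \emph{regular} if it has a unique capacity-achieving input distribution $Q_k$, this distribution has full support, and $V_k>0$. Outputs that never occur are discarded. With $P_k$ denoting the output distribution induced by $Q_k$, we define
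\begin{equation}
\imath_k(x,y)\triangleq\log\frac{W_k(y|x)}{P_k(y)}.
\end{equation}
For a regular DMC, the rows of $W_k$ are distinct, and $\imath_k(x,Y)$ has mean $C_k$ under $W_k(\cdot|x)$ for every $x$. Its variance, averaged over $Q_k$, equals $V_k$.

A DMC is called \emph{positive} if all of its transition probabilities are positive. It is called \emph{factorizable} \cite{CN} if there are positive functions $\alpha$ and $\beta$ such that $W_k(y|x)=\alpha(x)\beta(y)$ whenever $W_k(y|x)>0$. The binary erasure channel (BEC) is factorizable.

\subsection{Notation}

The standard Gaussian distribution function is $\Phi$, and $\Qsf\triangleq1-\Phi$. Logarithms are natural, and the numerical example is reported in bits. We write $\xv_k$ for the $k$-th component of the transmitted codeword. The \emph{joint counts} of two sequences are the numbers of occurrences of the symbol pairs.

Terms written as $o(\cdot)$ refer to $n\to\infty$ with all other parameters fixed. In the proofs for DMCs, the constants in $O(\cdot)$ do not depend on the auxiliary parameters $L$, $\delta$, $\theta$ and $N$.

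\subsection{Overview of Existing Results}

The basic achievable rate under mismatched decoding is the LM rate \cite{CK81,Hui}. Lapidoth \cite{Lapidoth} showed that it can be exceeded, using two binary symmetric channels (BSCs) in parallel with a Hamming metric. In that example, a product of two codebooks achieves the matched capacity, whereas ordinary random coding does not. Our channels are of the same kind, and we ask whether a better codebook can avoid the finite-length penalty of the product.

The second-order rates in \cite[Sec. IV]{SMG} are achievability results for the i.i.d., cost-constrained and constant-composition ensembles. Scarlett, Tan and Durisi \cite{STD} found the exact second-order rates of Gaussian ensembles under nearest-neighbor decoding. Neither work bounds the performance of general codebooks.

Converses for general codebooks have been first-order. Balakirsky's claimed converse for binary inputs \cite{Balakirsky} was refuted in \cite{Counter}; see also \cite{Diagnosis}. Single-letter upper bounds were given by Asadi Kangarshahi and Guill\'en i F\`abregas \cite{KG} and by Somekh-Baruch \cite{SB1,SB2}, and a multi-letter formula for stochastic decoders was given in \cite{Molina}. For the channels studied here, the mismatch capacity equals $C$, so no first-order bound can detect the mismatch. To our knowledge, the only second-order converse previously available for them was \eqref{eq:normal} itself.

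\subsection{Contributions}

Our results are stated in terms of the quantity $b^*(\epsilon)$ defined in Section \ref{sec:separate}, which is the second-order backoff of separate coding over the components. They are as follows:
\begin{enumerate}
\item In Section \ref{sec:exact}, we consider a factorizable DMC in parallel with a positive DMC, with a metric that differs from the ML metric by a noisy perturbation. We prove that $\log M^*(n,\epsilon)=nC-\sqrt n\,b^*(\epsilon)+o(\sqrt n)$, however small the perturbation is. To our knowledge, this is the first exact second-order rate under mismatched decoding that is not given by a normal approximation.
\item In Section \ref{sec:weights}, we consider $K$ positive DMCs with weighted log-likelihoods, and show that $b^*(\epsilon)$ is exact in the limit of widely separated weights.
\item In Section \ref{sec:gaussian}, we treat parallel Gaussian channels. We show that every non-constant choice of weights incurs a strict second-order loss, and that \eqref{eq:normal} fails for every value of $V$.
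\end{enumerate}

The proofs use several earlier ideas. Lists of codewords that share a joint type with an auxiliary output appear in the first-order converses \cite{KG,SB1,SB2}. The symmetry between the transmitted word and a sample from the posterior is the Nishimori identity \cite{Nishimori}. Revealing a sparse random set of coordinates is a device of Montanari \cite{Montanari}.

\section{Separate Coding} \label{sec:separate}

We define
\begin{equation}
\Psi(b)\triangleq\max_{b_1+\dots+b_K=b}\ \prod_{k=1}^K\Phi\Big(\frac{b_k}{\sqrt{V_k}}\Big).
\end{equation}
This function increases continuously and strictly from $0$ to $1$. We set $b^*(\epsilon)\triangleq\Psi^{-1}(1-\epsilon)$, or equivalently
\begin{equation}
b^*(\epsilon)=\min_{\prod_k(1-\epsilon_k)=1-\epsilon}\ \sum_{k=1}^K\sqrt{V_k}\,\Qsf^{-1}(\epsilon_k). \label{eq:bstar}
\end{equation}
An expression of this form also describes separate source and channel coding \cite{WIK}.

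An orthant whose corner lies on a hyperplane has less Gaussian measure than the half-space containing it, so $b^*(\epsilon)>\sqrt V\Qsf^{-1}(\epsilon)$. In particular, $b^*(\frac12)>0$. Moreover, $\epsilon_k\le\epsilon$ in \eqref{eq:bstar}, and the choice $\epsilon_k=\epsilon/K$ gives an upper bound. Hence
\begin{equation}
\lim_{\epsilon\to0}\frac{b^*(\epsilon)}{\Qsf^{-1}(\epsilon)}=\sum_{k=1}^K\sqrt{V_k}. \label{eq:smalleps}
\end{equation}

\begin{prop} \label{prop:ach}
Suppose that each component is either (i) a regular DMC or a power-constrained Gaussian channel, with $q_k$ a positive power of $W_k$, or (ii) a regular factorizable DMC, with $q_k$ positive exactly where $W_k$ is positive. In case (ii), $q_k$ may also depend on an additional output that is independent of the channel. Then
\begin{equation}
\log M^*(n,\epsilon)\ge nC-\sqrt n\,b^*(\epsilon)+O(\log n). \label{eq:ach}
\end{equation}
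\end{prop}
\begin{IEEEproof}
For a product of $K$ codebooks, \eqref{eq:decoder} decodes each component separately. It thus suffices to achieve $nC_k-\sqrt{nV_k}\Qsf^{-1}(\epsilon_k)+O(\log n)$ on component $k$, with $\epsilon_k$ attaining the minimum in \eqref{eq:bstar}. In case (i), this is the matched result \cite{Strassen,PPV}.

In case (ii), we apply \cite[Thm. 5]{SMG} to the indicator of $W_k(y|x)>0$, with input distribution $Q_k$, $s=1$ and $a(x)=\log\alpha(x)$. The generalized information density of that theorem is then $\imath_k$, so its rate and variance are $C_k$ and $V_k$. Its proof counts ties as errors. We obtain a code of the required size in which, with probability at least $1-\epsilon_k$, no other codeword could have produced the output. On this event, the metric $q_k$ also decodes correctly.
\end{IEEEproof}

\section{Discrete Memoryless Channels} \label{sec:dmc}

\subsection{Exact Second-Order Rate} \label{sec:exact}

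Let $K=2$. In addition to $\Yv_1$, the first component outputs an i.i.d. sequence $U_1,\dots,U_n$ on a finite alphabet, independent of all other variables. This sequence carries no information about the message. It represents noise in the receiver's computation of the metric, which we take to be
\begin{equation}
q_1\big(x,(y,u)\big)=W_1(y|x)e^{\psi(x,y,u)},\quad q_2=W_2^{\,w} \label{eq:noisymetric}
\end{equation}
for a real function $\psi$ and a weight $w>0$. We assume that
\begin{equation}
\var\big[\psi(x,y,U)-\psi(x',y,U)\big]>0 \label{eq:nondeg}
\end{equation}
whenever $x\ne x'$ and $W_1(y|x)W_1(y|x')>0$.

\begin{thm} \label{thm:exact}
Let $W_1$ be regular and factorizable, and let $W_2$ be regular and positive. Under \eqref{eq:noisymetric}--\eqref{eq:nondeg}, we have for every $\epsilon\in(0,1)$ that
\begin{equation}
\log M^*(n,\epsilon)=nC-\sqrt n\,b^*(\epsilon)+o(\sqrt n). \label{eq:exact}
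\end{equation}
\end{thm}
\begin{IEEEproof}
See Section \ref{sec:proof1}.
\end{IEEEproof}

At $\epsilon=\frac12$, the $\sqrt n$ term in \eqref{eq:exact} is strictly negative, whereas that in \eqref{eq:normal} vanishes. The channel therefore has no dispersion.

Furthermore, \eqref{eq:exact} does not depend on $\psi$. If we set $w=1$ and replace $\psi$ by $t\psi$, then \eqref{eq:exact} holds for all $t\neq0$, while $t=0$ is ML decoding and gives \eqref{eq:normal}. The second-order rate is thus discontinuous at the ML metric, although the capacity does not change.

\subsection{Weighted Metrics} \label{sec:weights}

\begin{thm} \label{thm:weights}
Let $W_1,\dots,W_K$ be regular and positive, and let $q_k=W_k^{\,w_k}$ with $w_k>0$. For every $\epsilon\in(0,1)$ and $\eta>0$, there exists $\rho>0$ such that, if $w_{k+1}\le\rho w_k$ for all $k<K$, then
\begin{equation}
\log M^*(n,\epsilon)\le nC-\sqrt n\big(b^*(\epsilon)-\eta\big) \label{eq:limit}
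\end{equation}
for all sufficiently large $n$.
\end{thm}
\begin{IEEEproof}
See Section \ref{sec:proof2}.
\end{IEEEproof}

Proposition \ref{prop:ach} matches \eqref{eq:limit} up to $\eta$. To leading order, the block length needed to approach capacity within a given gap is proportional to the square of the second-order coefficient. For $K$ identical components, \eqref{eq:smalleps} shows that the ratio of this block length to that of ML decoding can be made arbitrarily close to $K$. There is thus no universal bound on the finite-length cost of a metric that achieves capacity.

\subsection{Numerical Example}

Let $W_1$ be a BEC with erasure probability $\frac12$, and let $W_2$ be a BSC with crossover probability $0.11$. Let $U$ be a uniform bit. We set $\psi(x,y,u)=t\ne0$ if $y$ is an erasure and $x=u$, and $\psi=0$ otherwise. In words, the decoder slightly favors a random value for each erased bit.

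We have $C=1.00$ bits/use, $V_1=0.25$ and $V_2=0.891$. The table compares the two second-order coefficients, and its last column gives the square of their ratio.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\epsilon$ & $\sqrt V\Qsf^{-1}(\epsilon)$ & $b^*(\epsilon)$ & Length ratio\\
\hline\hline
$0.5$ & $0$ & $0.72$ & --\\
$10^{-1}$ & $1.37$ & $2.32$ & $2.9$\\
$10^{-3}$ & $3.30$ & $4.73$ & $2.1$\\
\hline
\end{tabular}
\end{center}
These values are asymptotic. We expect the block length at which they become accurate to grow as $t\to0$.

\subsection{A Bound on List Sizes} \label{sec:lists}

Both converses rest on the following construction. We hide $O(\sqrt n)$ outputs of each component, chosen so that the remaining outputs have a deterministic joint type with the input. The remaining outputs then determine a division of the rate among the components, and this division is independent of the fluctuations in the noise.

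Fix $b\in\RR$, and consider codes with $\log M\ge nC-b\sqrt n-o(\sqrt n)$ along a sequence of block lengths. Our goal is to bound $\limsup p_c$.

\subsubsection{Constant composition}
We group the messages according to the types of the $K$ components of their codewords. There are at most $n^{\kappa}$ groups for a constant $\kappa$, and those with fewer than $Mn^{-\kappa-1}$ members contain at most a fraction $\frac1n$ of the messages. Deleting other codewords cannot reduce the probability that a given message is decoded correctly. We may therefore keep a single group, at a cost of $O(\log n)$ in $\log M$ and $\frac1n$ in $p_c$.

We pass to a subsequence along which the types converge. If the limit is not $(Q_1,\dots,Q_K)$, then $p_c\to0$ by the strong converse for constant-composition codes \cite[Ch. 6]{CKbook}. We thus assume that each codeword contains the letter $x$ exactly $n_{k,x}$ times in component $k$, with $n_{k,x}/n\to Q_k(x)$.

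Let $T_k$ be the joint counts of $(\xv_k,\Yv_k)$. The variables $m,T_1,\dots,T_K$ are independent. We define
\begin{equation}
\Lambda_k\triangleq\sum_{x,y}T_k(x,y)\imath_k(x,y),\quad Z_k\triangleq\frac{\Lambda_k-nC_k}{\sqrt n},
\end{equation}
so that $Z_k$ converges in distribution to $N(0,V_k)$. Here and below, pairs with $W_k(y|x)=0$ are omitted.

\subsubsection{Buffers}
Fix a large constant $L$, set $\tau\triangleq L/\sqrt n$, and define
\begin{equation}
\Tbar_k(x,y)\triangleq\big\lfloor(1-\tau)n_{k,x}W_k(y|x)\big\rfloor .
\end{equation}
Let $\Ec$ be the event that $|T_k(x,y)-n_{k,x}W_k(y|x)|\le L^{1/4}\sqrt n$ for all $k$, $x$ and $y$. Chebyshev's inequality gives $\PP[\Ec^c]=O(L^{-1/2})$. We write $\PP'$ for probability conditioned on $\Ec$.

On $\Ec$, the counts $B_k\triangleq T_k-\Tbar_k$ satisfy
\begin{equation}
B_k(x,y)=\tau n_{k,x}W_k(y|x)\big(1+O(L^{-3/4})\big), \label{eq:Bk}
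\end{equation}
and are therefore positive. For each $(x,y)$, we select $B_k(x,y)$ positions uniformly at random among the $T_k(x,y)$ positions at which $(x,y)$ occurs. The selected positions form the \emph{buffer} $J_k$, whose size is $L\sqrt n+O(1)$. Let $\Ybar_k$ be obtained from $\Yv_k$ by writing an erasure symbol at every position of $J_k$.

Given $m$ and $T\triangleq(T_1,\dots,T_K)$, the sequences $\Ybar_k$ are independent. By symmetry, each is uniform over the sequences whose unerased part has joint counts $\Tbar_k$ with $\xv_k$. This law does not involve $T$. Hence $(m,\Ybar_1,\dots,\Ybar_K)$ is independent of $T$ under $\PP'$.

\subsubsection{Lists}
For $0\le j\le K-1$, let $\Lc_j$ be the set of messages whose codewords
\begin{itemize}
\item have joint counts $\Tbar_k$ with $\Ybar_k$ for every $k$;
\item agree with $\xv_k$ on $J_k$ for every $k\le j$.
\end{itemize}
For $1\le j\le K$, let $\Mc_j$ be the set of messages whose codewords
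\begin{itemize}
\item have joint counts $\Tbar_k$ with $\Ybar_k$ for every $k\ne j$;
\item agree with $\xv_k$ on $J_k$ for every $k<j$;
\item have joint counts $T_j$ with $\Yv_j$.
\end{itemize}
Let $O_j$ denote the data defining $\Mc_j$, namely $(\Ybar_k)_{k\ne j}$, the restrictions of $\xv_k$ to $J_k$ for $k<j$, and $(\Yv_j,T_j)$. Every member of $\Mc_j$ produces $O_j$ with the same probability, and no other message can produce it. Hence $m$ is uniform on $\Mc_j$ given $O_j$.

We say that $\Mc_j$ is \emph{$(N,\delta)$-clustered} if it has at most $N$ members, called centers, such that every member is within Hamming distance $\delta n$ of some center in component $j$.

\begin{prop} \label{prop:lists}
Let the components be regular DMCs. Fix a sufficiently large $L$, an integer $N$, and constants $\delta\in(0,\frac14)$ and $\theta>0$. Let $\Fc$ be the event that $\Mc_1,\dots,\Mc_{K-1}$ are $(N,\delta)$-clustered and $\log|\Mc_K|\le\theta\sqrt n$. Then
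\begin{multline}
\limsup_{n\to\infty}\PP'[\Fc]\le\Psi\big(b+O(L^{-1/2}+L\delta^{1/3}+\theta)\big)\\+O\big(L^{-1/2}+\sqrt\delta\big). \label{eq:listbound}
\end{multline}
\end{prop}
\begin{IEEEproof}
See Appendix \ref{app:lists}.
\end{IEEEproof}

This bound does not involve the decoder. It remains to show that, under the metrics considered, correct decoding is unlikely outside $\Fc$.

\subsection{Proof of Theorem \ref{thm:exact}} \label{sec:proof1}

The lower bound is Proposition \ref{prop:ach}. For the converse, we use the construction above.

We first consider $\Mc_2$. Given $O_2$, the pair $(T_1,\Yv_1)$ depends on the message only through the symbols of $\xv_1$ on $J_1$, and these are part of $O_2$. Thus $m$ remains uniform on $\Mc_2$ if we also condition on $T_1$, $\Yv_1$, $U_1,\dots,U_n$ and the randomness used for breaking ties. These data determine $\hat m$, so
\begin{equation}
\PP'\big[\hat m=m,\ |\Mc_2|>n\big]\le\tfrac1n. \label{eq:M2}
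\end{equation}

Next, suppose that $\Mc_1$ is not $(N,\delta)$-clustered. A maximal set of members at pairwise distances exceeding $\delta n$ in component 1 must then have more than $N$ elements. We choose $N$ of them, $m_1,\dots,m_N$, by a fixed rule. For a message $m'\in\Mc_1$, let $\Xi(m')$ denote
\begin{equation}
\frac1{\sqrt n}\sum_{i=1}^n\psi\big(x_{1,i}^{(m')},Y_{1,i},U_i\big)
\end{equation}
minus its mean with respect to $U_1,\dots,U_n$.

All members of $\Mc_1$ have the same joint counts with $\Yv_1$. They therefore have the same positive likelihood under $W_1$, and the subtracted mean is also the same. In component 2, they have the same joint counts outside $J_2$. Since $W_2$ is positive, their log-metrics in that component differ by at most $\kappa L\sqrt n$, where $\kappa$ depends only on $W_2$ and $w$. Correct decoding thus requires
\begin{equation}
\max_{l\le N}\Xi(m_l)\le\Xi(m)+\kappa L. \label{eq:sud}
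\end{equation}

We condition on all variables other than $U_1,\dots,U_n$. Each $\Xi(m')$ then has variance at most a constant $\sigma^2$. By \eqref{eq:nondeg}, there is a constant $v>0$ such that $\var[\Xi(m_l)-\Xi(m_{l'})]\ge v\delta$ for $l\ne l'$. By the central limit theorem, every sequence of such vectors $(\Xi(m_l))_{l\le N}$ has a subsequence converging to a centered Gaussian vector that obeys the same two variance bounds.

By Sudakov's inequality, the maximum of this Gaussian vector has mean at least $c\sqrt{v\delta\log N}$ for a universal $c>0$. By the Gaussian Poincar\'e inequality, its variance is at most $\sigma^2$. See \cite[Chs. 3 and 13]{BLM} for both results. Since also $\PP'[\Xi(m)>t]\le\sigma^2/t^2$, we can choose $N$ so large that \eqref{eq:sud} has conditional probability at most $\delta$ for all large $n$.

Combining this with \eqref{eq:M2}, we have for every $\theta>0$ that
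\begin{equation}
p_c\le\PP[\Ec^c]+\PP'[\Fc]+\delta+o(1).
\end{equation}
We apply \eqref{eq:listbound}, take $\theta\to0$ and $\delta\to0$, and then take $L\to\infty$. This gives $\limsup p_c\le\Psi(b)$. For $b<b^*(\epsilon)$, we have $\Psi(b)<1-\epsilon$, and \eqref{eq:exact} follows. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:weights}} \label{sec:proof2}

Here the members of $\Mc_j$ are exactly tied in components $1,\dots,j$. We break these ties against the transmitted word by perturbing the output. Choose $\lambda>0$ small enough that
\begin{equation}
R_k(y|x)\triangleq(1+\lambda)P_k(y)-\lambda W_k(y|x)
\end{equation}
is positive for all $k$, $x$ and $y$. Fix $\theta\in(0,1)$, and mark each of the $Kn$ outputs independently with probability $\theta/\sqrt n$. Replace each marked output by an independent draw from $R_k(\cdot|x_{k,i})$, and call the result $\Ytil$.

The channel from the input to $\Ytil$ is memoryless, and its divergence from the true channel is $O(\theta^2/n)$ per symbol. By Pinsker's inequality, giving $\Ytil$ to the decoder changes $p_c$ by $O(\theta)$. We therefore assume that the decoder receives $\Ytil$, while $\Ec$ and the lists are still defined from the unperturbed outputs. With probability tending to one, there are at most $2K\theta\sqrt n$ marks.

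As in Section \ref{sec:proof1}, $m$ is uniform on $\Mc_K$ given $O_K$, $T$, the unperturbed outputs and the marked positions. Under this conditioning, the probability of any value of $\Ytil$ varies across messages by a factor of at most $e^{O(\theta)\sqrt n}$. The conditional probability of correct decoding is hence at most $e^{O(\theta)\sqrt n}/|\Mc_K|$. Outside an event of probability $o(1)$, correct decoding therefore implies $\log|\Mc_K|=O(\theta)\sqrt n$.

Now let $j<K$, and suppose that $\Mc_j$ is not $(1,\delta)$-clustered. Since $m\in\Mc_j$, some member has a codeword $(\xv_1',\dots,\xv_K')$ at distance more than $\delta n$ from the transmitted one in component $j$. We choose it by a fixed rule that does not depend on the perturbation. We write
\begin{equation}
\ell_{k,i}(y)\triangleq\log\frac{W_k(y|x'_{k,i})}{W_k(y|x_{k,i})},\quad \widetilde g_k\triangleq\sum_{i=1}^n\ell_{k,i}(\widetilde Y_{k,i}).
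\end{equation}

For $k>j$, the two codewords have equal joint counts outside the buffer, so $|\widetilde g_k|=O(L)\sqrt n$.

For $k\le j$, we have $\sum_i\ell_{k,i}(Y_{k,i})=0$. We also have $\sum_i\sum_yP_k(y)\ell_{k,i}(y)=0$, because $\xv_k$ and $\xv_k'$ have the same type. With respect to the perturbation, $\widetilde g_k$ thus has variance $O(\sqrt n)$ and mean
\begin{equation}
\frac{\theta\lambda}{\sqrt n}\sum_{i=1}^nD\big(W_k(\cdot|x_{k,i})\,\|\,W_k(\cdot|x'_{k,i})\big).
\end{equation}
This mean is non-negative. For $k=j$, it is at least $\theta\lambda\delta D_{\min}\sqrt n$, where $D_{\min}>0$ is the least divergence between two rows of any component. With probability tending to one, we obtain
\begin{equation}
\sum_{k=1}^Kw_k\widetilde g_k\ge w_j\sqrt n\big(\theta\lambda\delta D_{\min}-O(\rho L)-o(1)\big).
\end{equation}
If $\rho$ is sufficiently small in terms of $\theta$, $\delta$ and $L$, the right-hand side is positive and the decoder errs.

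It follows that $p_c\le\PP[\Ec^c]+\PP'[\Fc]+O(\theta)+o(1)$, where $\Fc$ is taken with $N=1$ and with a constant multiple of $\theta$. We set $b=b^*(\epsilon)-\eta$, so that $\Psi(b)<1-\epsilon$. Choosing $L$ large, then $\theta$ and $\delta$ small, and finally $\rho$ small, we obtain $\limsup p_c<1-\epsilon$ from \eqref{eq:listbound}. \hfill$\blacksquare$

\section{Gaussian Channels} \label{sec:gaussian}

We now let $\Yv_k=\xv_k+\Nv_k$, where $\Nv_k$ is standard Gaussian in $\RR^n$ and each codeword satisfies $\|\xv_k\|^2\le n\gamma_k$ with $\gamma_k>0$. The decoder minimizes
\begin{equation}
\sum_{k=1}^Kw_k\big\|\Yv_k-\xv_k^{(m')}\big\|^2
\end{equation}
for given weights $w_k>0$. After rescaling each component, minimum-distance decoding with noise variances $\sigma_k^2$ is the case $w_k=\sigma_k^2$. We have \cite{PPV}
\begin{equation}
C_k=\frac12\log(1+\gamma_k),\quad V_k=\frac{\gamma_k(\gamma_k+2)}{2(1+\gamma_k)^2}.
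\end{equation}
Proposition \ref{prop:ach} shows that $C$ is achievable for all weights. The next theorem shows that there is nevertheless always a second-order loss.

\begin{thm} \label{thm:gauss}
Fix $\gamma_1,\dots,\gamma_K$ and $\epsilon\in(0,1)$.
\begin{enumerate}
\item If the weights are not all equal, then there exists $\eta>0$ such that, for all sufficiently large $n$,
\begin{equation}
\log M^*(n,\epsilon)\le nC-\sqrt n\big(\sqrt V\Qsf^{-1}(\epsilon)+\eta\big). \label{eq:strict}
\end{equation}
\item For every $\eta>0$, there exists $\rho>0$ such that \eqref{eq:limit} holds for all sufficiently large $n$ whenever $w_{k+1}\le\rho w_k$ for all $k<K$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix \ref{app:gauss}.
\end{IEEEproof}

Setting $\epsilon=\frac12$ in \eqref{eq:strict}, we see that minimum-distance decoding has no dispersion unless the noise variances are equal.

The proof applies to all weights because the Gaussian noise can be varied continuously. Given the message and the directions of the noise, the posterior log-odds against the transmitted word are asymptotically a convex function of $K$ scalar noise statistics. We show that the zero set of this function is invariant under a contraction, with rates $w_1,\dots,w_K$, towards any point at which decoding succeeds. A half-space with a positive normal vector has this invariance only when the rates are equal.

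\section{Discussion and Conclusion}

We have given second-order converses for arbitrary codebooks under mismatched decoding. They show that the normal approximation achieved by random coding in \cite{SMG} does not describe optimal codes in general. For the channels of Theorem \ref{thm:exact}, an arbitrarily small mismatch removes the entire second-order benefit of coding across the components.

Two limitations should be stated. First, for fixed unequal weights, we have not determined the second-order coefficient. In the Gaussian case, we know that it is strictly above $\sqrt V\Qsf^{-1}(\epsilon)$, that it is at most $b^*(\epsilon)$, and that it approaches the latter as the weights separate. Second, our results concern channels whose mismatch capacity is known. They do not determine the mismatch capacity of new channels, nor do they address the product-space conjecture of \cite{CN}.

\subsection*{Extension to a Total Power Constraint}

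Theorem \ref{thm:gauss} also holds under a single constraint $\sum_k\sigma_k^2\|\xv_k\|^2\le nP$, provided that the water-filling solution $(\gamma_1,\dots,\gamma_K)$ is positive in every component. Apart from giving $\|\xv_k\|^2=O(n)$, the power constraints are used twice in Appendix \ref{app:gauss}. The first use is to show that $\gamma_{k,n}\to\gamma_k$, which now follows from the uniqueness of the water-filling solution. The second is in \eqref{eq:iota}, which only requires
\begin{equation}
\sum_k\frac{\|\xv_k\|^2}{1+\gamma_k}\le\sum_k\frac{n\gamma_k}{1+\gamma_k}.
\end{equation}
This is exactly the total power constraint, since $\sigma_k^2(1+\gamma_k)$ does not depend on $k$.

\appendix

\subsection{Proof of Proposition \ref{prop:lists}} \label{app:lists}

All probabilities in this proof are conditioned on $\Ec$. We apply the following lemma three times.

\begin{lem} \label{lem:count}
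Suppose that $m$ is uniform on a set $\Lc$ given an observation $O$. Suppose also that, given $(O,m)$, a further observation $A$ is uniform on a set $\Ac(O,m)$ whose size $\Gamma$ depends only on $O$. Let $\Lc'\triangleq\{m'\in\Lc:A\in\Ac(O,m')\}$. Then, for any conditional distribution $\nu(\cdot|O)$, we have with probability at least $1-\frac1n$ that
\begin{equation}
|\Lc'|\ge\frac1n\,|\Lc|\,\Gamma\,\nu(A|O).
\end{equation}
\end{lem}
\begin{IEEEproof}
Given $O$, the observed value of $A$ has probability $|\Lc'|/(|\Lc|\Gamma)$. The values whose probability is below $\frac1n\nu(\cdot|O)$ have total probability at most $\frac1n$.
\end{IEEEproof}

We write $\Lambar_k\triangleq\sum_{x,y}\Tbar_k(x,y)\imath_k(x,y)$, which is deterministic.

\subsubsection{Outputs outside the buffers}
We take $O$ to be empty and $A=(\Ybar_1,\dots,\Ybar_K)$, so that $\Lc'=\Lc_0$. Let $\nu$ be the product distribution in which each symbol of component $k$ is an erasure with probability $\tau$, and equals $y$ with probability $(1-\tau)P_k(y)$.

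Consider the channel in which each $W_k$ is followed by an erasure of probability $\tau$. Under this channel, the probability of $A$ given the transmitted codeword is $\nu(A)\exp(\sum_k\Lambar_k)$. Multiplying by $\Gamma$ gives the probability of obtaining the counts $\Tbar_1,\dots,\Tbar_K$. These counts are within $O(1)$ of their means, so that probability is at least $n^{-O(1)}$ \cite[Ch. 2]{CKbook}. Lemma \ref{lem:count} gives, with probability $1-o(1)$,
\begin{equation}
\log|\Lc_0|\ge\log M-\sum_k\Lambar_k-o(\sqrt n). \label{eq:step1}
\end{equation}

\subsubsection{Outputs in one buffer}
Fix $j\le K$. Let $O$ consist of $\Ybar_1,\dots,\Ybar_K$, the restrictions of $\xv_k$ to $J_k$ for $k<j$, and $T_j$. Then $m$ is uniform on $\Lc_{j-1}$. Let $A$ be the restriction of $\Yv_j$ to $J_j$, which is uniform over the sequences having joint counts $B_j$ with $\xv_j$ on $J_j$. All members of $\Lc_{j-1}$ have the same composition on $J_j$, so the lemma applies. Since $\Tbar_j+B_j=T_j$, we have $\Lc'\subseteq\Mc_j$.

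We let $\nu$ be i.i.d. according to $P_j$. Then $\Gamma\nu(A)\exp(\Lambda_j-\Lambar_j)$ is the probability that $W_j$ produces the counts $B_j$ on $J_j$. By \eqref{eq:Bk}, the conditional type defined by $B_j$ has divergence $O(L^{-3/2})$ from $W_j$. The buffer has $L\sqrt n+O(1)$ positions, so this probability is at least $\exp(-O(L^{-1/2})\sqrt n)$. With probability $1-o(1)$, we obtain
\begin{equation}
\log|\Mc_j|\ge\log|\Lc_{j-1}|-(\Lambda_j-\Lambar_j)-O(L^{-1/2})\sqrt n. \label{eq:step2}
\end{equation}

\subsubsection{Inputs in one buffer}
Fix $j<K$, and suppose that $\Mc_j$ is $(N,\delta)$-clustered. This event is determined by $O_j$. Using a rule that depends only on $O_j$, we partition $\Mc_j$ into at most $N$ cells, each lying within distance $\delta n$ of its center in component $j$. With probability at least $1-\frac1n$, the cell containing $m$ has at least $|\Mc_j|/(Nn)$ members. Let $O$ consist of $O_j$ and this cell, so that $m$ is uniform on the cell. Let $\boldsymbol c$ be component $j$ of the codeword of its center.

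For each pair $(x,y)$, we list in random order the $B_j(x,y)$ buffer positions at which $(x,y)$ occurs. Let $A$ be the collection of these lists. Given $(O,m)$, each list is a uniform sample without replacement from $T_j(x,y)=\Theta(n)$ positions. Hence
\begin{equation}
\Gamma\ge e^{-O(L^2)}\prod_{x,y}T_j(x,y)^{B_j(x,y)}. \label{eq:Gamma}
\end{equation}
Every member of $\Lc'$ agrees with $\xv_j$ on $J_j$, and so has joint counts $\Tbar_j$ with $\Ybar_j$. Thus $\Lc'\subseteq\Lc_j$.

Under $\nu$, the entries of the lists are drawn independently, as follows. With probability $1-\sqrt\delta$, an entry of the list for $(x,y)$ is uniform over the $T_j(x,y)$ positions at which $(\boldsymbol c,\Yv_j)$ equals $(x,y)$. Otherwise, it is uniform over all $n$ positions. Let $G$ be the number of positions in $J_j$ at which $\xv_j$ and $\boldsymbol c$ differ. Using \eqref{eq:Gamma}, we have for a constant $c_0>0$ that
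\begin{equation}
\Gamma\,\nu(A|O)\ge e^{-O(L^2)}(1-\sqrt\delta)^{|J_j|}(c_0\sqrt\delta)^{G}.
\end{equation}

Given $(O,m)$, the sequences $\xv_j$ and $\boldsymbol c$ differ in at most $\delta n$ positions, and each position lies in $J_j$ with probability $O(\tau)$. By Markov's inequality, $G\le\sqrt\delta L\sqrt n$ except with probability $O(\sqrt\delta)$. Since $\sqrt\delta\log\frac1\delta=O(\delta^{1/3})$, Lemma \ref{lem:count} gives
\begin{equation}
\log|\Lc_j|\ge\log|\Mc_j|-O(L\delta^{1/3})\sqrt n \label{eq:step3}
\end{equation}
except with probability $O(\sqrt\delta)+o(1)$.

\subsubsection{Conclusion}
We define $r_j\triangleq\log|\Lc_{j-1}|-\log|\Lc_j|$ for $j<K$, and $r_K\triangleq\log|\Lc_{K-1}|$. We also define
\begin{equation}
b_j\triangleq\frac{nC_j-\Lambar_j-r_j}{\sqrt n}.
\end{equation}
Since $\sum_jr_j=\log|\Lc_0|$, \eqref{eq:step1} gives $\sum_jb_j\le b+o(1)$ with probability $1-o(1)$.

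Suppose that $\Fc$ occurs and that none of the exceptional events above occurs. We combine \eqref{eq:step2} with \eqref{eq:step3} for $j<K$, and with $\log|\Mc_K|\le\theta\sqrt n$ for $j=K$. This gives $r_j\le\Lambda_j-\Lambar_j+\zeta\sqrt n$, where $\zeta=O(L^{-1/2}+L\delta^{1/3}+\theta)$. Equivalently,
\begin{equation}
Z_j\ge-b_j-\zeta,\quad j=1,\dots,K. \label{eq:orthant}
\end{equation}

The numbers $b_j$ are functions of $(m,\Ybar_1,\dots,\Ybar_K)$, and are therefore independent of $T$. Before conditioning on $\Ec$, the variables $Z_j$ are independent, and their distribution functions converge uniformly to those of $N(0,V_j)$. For any fixed $b_1,\dots,b_K$ with sum at most $b+o(1)$, the probability of \eqref{eq:orthant} is thus at most $(\Psi(b+K\zeta)+o(1))/\PP[\Ec]$. This proves \eqref{eq:listbound}.

\subsection{Proof of Theorem \ref{thm:gauss}} \label{app:gauss}

We again consider codes with $\log M\ge nC-b\sqrt n-o(\sqrt n)$. Grouping the messages by the values of $\lceil\|\xv_k\|^2\rceil$ as in Section \ref{sec:lists}, we may assume that every codeword satisfies $\lceil\|\xv_k\|^2\rceil=n\gamma_{k,n}$. We may also assume that $\gamma_{k,n}\to\gamma_k$, since otherwise $p_c\to0$ along a subsequence by the strong converse.

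\subsubsection{Decomposition of the noise}
We write
\begin{equation}
\Nv_k=\xi_k\frac{\xv_k}{\|\xv_k\|}+r_k\omv_k,
\end{equation}
where $\omv_k$ is a unit vector orthogonal to $\xv_k$ and $r_k\ge0$. The pairs $(\xi_k,r_k)$ are independent of each other and of $(m,\omv)$, where $\omv\triangleq(\omv_1,\dots,\omv_K)$. We define $Z=(Z_1,\dots,Z_K)$ by
\begin{equation}
1+\frac{Z_k}{\sqrt n}=\Big(1+\frac{\xi_k}{\sqrt{n\gamma_{k,n}}}\Big)\frac{\sqrt n}{r_k},
\end{equation}
and we set $c_k\triangleq\gamma_k/(1+\gamma_k)$. The limiting law of $Z_k$ is $N(0,\gamma_k^{-1}+\frac12)$, so that of $c_kZ_k$ is $N(0,V_k)$.

For a message $m'$, let $\uv_k\triangleq\xv_k^{(m')}-\xv_k$ and $d_k\triangleq\frac12\|\uv_k\|^2=O(n)$. Its log-likelihood ratio against $m$ in component $k$ is $g_k(m')=\langle\uv_k,\Nv_k\rangle-d_k$, and correct decoding requires $\sum_kw_kg_k(m')\le0$. For $z\in\RR^K$, we define
\begin{equation}
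\Delta_k(m',z)\triangleq\sqrt n\langle\uv_k,\omv_k\rangle-d_k\Big(1+\frac{z_k}{\sqrt n}\Big).
\end{equation}
Since $\langle\uv_k,\xv_k\rangle=-d_k+O(1)$, we have uniformly in $m'$ that
\begin{equation}
g_k(m')=\frac{r_k}{\sqrt n}\Delta_k(m',Z)+O\Big(\frac{|\xi_k|}{\sqrt n}\Big). \label{eq:gDelta}
\end{equation}

We further define
\begin{align}
h&\triangleq\log\sum_{m'}\exp\Big(\sum_kg_k(m')\Big),\\
H_n(z)&\triangleq\frac1{\sqrt n}\log\sum_{m'}\exp\Big(\sum_k\Delta_k(m',z)\Big).
\end{align}
The posterior probability of the transmitted message is $e^{-h}$. The function $H_n$ is determined by $(m,\omv)$. It is non-negative and convex, and its Lipschitz constant is bounded uniformly in $n$.

\begin{lem} \label{lem:ties}
Fix a box $\Bc\triangleq[-L,L]^K$. There is a constant $\kappa$ such that, with probability tending to one, the following hold for all $z\in\Bc$:
\begin{align}
H_n(z)&\ge-b-\sum_kc_kz_k-o(1), \label{eq:Hlow}\\
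\log|\Tc(z)|&\ge\sqrt nH_n(z)-2n^{1/4}, \label{eq:ties}
\end{align}
where $\Tc(z)\triangleq\{m':\max_k|\Delta_k(m',z)|\le\kappa\}$.
\end{lem}
\begin{IEEEproof}
We begin with two facts about the true channel. Let $\imath$ be the logarithm of the ratio of the channel density to the product of the $N(0,1+\gamma_k)$ densities, evaluated at the transmitted codeword and the output. Then $h+\imath-\log M$ is the logarithm of the ratio of the output density of the code to that product. Hence
\begin{equation}
\PP\big[h<\log M-\imath-n^{1/4}\big]\le e^{-n^{1/4}}. \label{eq:fact1}
\end{equation}

Next, given the output, we partition the messages by the integer parts of $\frac12\|\Yv_k-\xv_k^{(m')}\|^2$ for $k=1,\dots,K$. If $\max_k\|\Yv_k\|\le n$, there are $n^{O(1)}$ classes. The probability that this bound holds and the class of $m$ has posterior probability below $e^{-n^{1/4}}$ is therefore at most $n^{O(1)}e^{-n^{1/4}}$. Every member of the class of $m$ satisfies $\max_k|g_k(m')|\le1$, and so has posterior probability at most $e^{K-h}$. Outside the exceptional event, the class thus has at least $\exp(h-K-n^{1/4})$ members whenever $\max_k\|\Yv_k\|\le n$.

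Now fix $z\in\Bc$, and condition on the event that
\begin{equation}
r_k-\sqrt n\in\big[0,\tfrac1n\big],\quad\xi_k-z_k\sqrt{\gamma_{k,n}}\in\big[0,\tfrac1n\big]
\end{equation}
for all $k$. This event has probability at least $n^{-O(1)}$ and is independent of $(m,\omv)$. On it, we have $\max_k\|\Yv_k\|\le n$ and $g_k(m')=\Delta_k(m',z)+O(1)$ for all $m'$, so that $h=\sqrt nH_n(z)+O(1)$. We also have $\|\Nv_k\|^2=n+O(1)$, whence
\begin{align}
\imath&=nC+\sum_k\bigg(\frac{\|\xv_k+\Nv_k\|^2}{2(1+\gamma_k)}-\frac{\|\Nv_k\|^2}2\bigg)\nonumber\\
&\le nC+\sqrt n\sum_kc_kz_k+o(\sqrt n). \label{eq:iota}
\end{align}

The two facts now give \eqref{eq:Hlow} and \eqref{eq:ties} at $z$, the latter with $n^{1/4}+O(1)$ in place of $2n^{1/4}$. Both are statements about $(m,\omv)$, and they fail with probability at most $n^{O(1)}e^{-n^{1/4}}$. We take a union bound over a grid of mesh $\frac1n$ in $\Bc$. Moving $z$ to the nearest grid point changes each $\Delta_k$ by $O(n^{-1/2})$, so the lemma follows after increasing $\kappa$ by one.
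\end{IEEEproof}

We call $(m,\omv)$ \emph{good} if the conclusion of Lemma \ref{lem:ties} holds.

\subsubsection{The success set}
Let $\Sc_n$ be the set of $a\in\Bc$ such that $H_n(a)\le4n^{-1/4}$ and
\begin{equation}
\sum_kw_k\Delta_k(m',a)\le n^{1/4} \label{eq:Sn}
\end{equation}
for every $m'$ with $\max_k|\Delta_k(m',a)|\le n^{2/3}$. This set is determined by $(m,\omv)$, and is therefore independent of $Z$. We claim that
\begin{equation}
p_c\le\PP[Z\in\Sc_n]+\PP[Z\notin\Bc]+o(1). \label{eq:pcS}
\end{equation}

With probability tending to one, $(m,\omv)$ is good, and all of the $|\xi_k|$ and $|r_k-\sqrt n|$ are at most $\log n$. Suppose that this holds, that $Z\in\Bc$, and that decoding is correct. For the messages covered by \eqref{eq:Sn}, \eqref{eq:gDelta} gives $g_k(m')=\Delta_k(m',Z)+o(n^{1/4})$, so \eqref{eq:Sn} holds at $a=Z$.

Moreover, the members of $\Tc(Z)$ have $g_k(m')=O(1)$, so \eqref{eq:ties} gives $h\ge\sqrt nH_n(Z)-2n^{1/4}-O(1)$. Any decoder satisfies $\PP[\hat m=m,\,h\ge n^{1/4}]\le e^{-n^{1/4}}$. Hence $H_n(Z)\le4n^{-1/4}$ outside an event of probability $o(1)$, which proves \eqref{eq:pcS}.

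\subsubsection{Invariance under contraction}
Consider any sequence of good realizations for which $\Sc_n$ is non-empty. By the Arzel\`a--Ascoli theorem, we can pass to a subsequence along which $H_n$ converges uniformly on $\Bc$ to a convex function $H\ge0$. By \eqref{eq:Hlow}, every zero $z$ of $H$ satisfies
\begin{equation}
\sum_kc_kz_k\ge-b. \label{eq:halfspace}
\end{equation}

\begin{lem} \label{lem:flow}
Let $a$ be the limit of points $a_n\in\Sc_n$ along this subsequence, and let $D\triangleq\mathrm{diag}(w_1,\dots,w_K)$. Then $H(a)=0$. If $z\in\Bc$ is a zero of $H$, then so is
\begin{equation}
z(t)\triangleq a+e^{-tD}(z-a)
\end{equation}
for every $t\ge0$.
\end{lem}
\begin{IEEEproof}
The first claim follows from the definition of $\Sc_n$. For the second, fix any point $p\in\Bc$, and group the members of $\Tc(p)$ by the integer parts of $d_1,\dots,d_K$. By \eqref{eq:ties}, some non-empty group has at least $\exp(\sqrt nH(p)-o(\sqrt n))$ members. Along a further subsequence, the values $d_k/n$ on this group converge to a limit $\mu_k$. Its members satisfy
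\begin{equation}
\Delta_k(m',p')=\sqrt n\,\mu_k(p_k-p'_k)+o(\sqrt n) \label{eq:linear}
\end{equation}
uniformly over $p'\in\Bc$.

Keeping only this group in the sum defining $H_n(p')$, we obtain
\begin{equation}
H(p')\ge H(p)-\langle\mu,p'-p\rangle,\quad p'\in\Bc. \label{eq:subgrad}
\end{equation}
Substituting \eqref{eq:linear} with $p'=a_n$ into \eqref{eq:Sn}, we also obtain
\begin{equation}
\langle\mu,D(p-a)\rangle\le0. \label{eq:sign}
\end{equation}

The path $z(t)$ stays in $\Bc$, and the function $f(t)\triangleq H(z(t))$ is Lipschitz. Let $t>0$ be a point at which $f$ is differentiable, and take $p=z(t)$. Applying \eqref{eq:subgrad} on both sides of $t$ gives
\begin{equation}
f'(t)=-\langle\mu,z'(t)\rangle=\langle\mu,D(z(t)-a)\rangle,
\end{equation}
which is non-positive by \eqref{eq:sign}. Hence $0\le f(t)\le f(0)=0$.
\end{IEEEproof}

\subsubsection{Proof of the first part}
We relabel the components so that $w_1>w_2$, and we set $b_0\triangleq\sqrt V\Qsf^{-1}(\epsilon)$. Take two points $a$ and $a'$ on the hyperplane $\sum_kc_kz_k=-b_0$ with $a'-a=(c_1^{-1},-c_2^{-1},0,\dots,0)$. Then
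\begin{equation}
\sum_kc_k\big(a_k+e^{-w_k}(a'_k-a_k)\big)=-b_0-(e^{-w_2}-e^{-w_1}). \label{eq:violate}
\end{equation}
By continuity, there are two closed balls in the half-space $\sum_kc_kz_k>-b_0$, and a constant $\eta_0>0$, such that the left-hand side of \eqref{eq:violate} is below $-b_0-\eta_0$ for every $a$ in the first ball and $a'$ in the second. Let $\pi_0>0$ be the smaller of the probabilities of these balls under the limiting law of $Z$.

Set $b=b_0+\eta$ with $0<\eta\le\eta_0$, and take $L$ large enough that $\Bc$ contains both balls. For all large $n$ and all good realizations, $\Sc_n$ misses at least one of the balls. Otherwise, we could extract limits $H$, $a$ and $a'$, and Lemma \ref{lem:flow} with $z=a'$ and $t=1$ would contradict \eqref{eq:halfspace}.

By \eqref{eq:Hlow}, $\Sc_n$ also lies in the half-space $\sum_kc_kz_k\ge-b-o(1)$. Using \eqref{eq:pcS} and taking $L\to\infty$, we obtain
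\begin{equation}
\limsup p_c\le\Phi\Big(\frac{b_0+\eta}{\sqrt V}\Big)-\pi_0.
\end{equation}
The right-hand side is below $1-\epsilon$ when $\eta$ is small, which proves \eqref{eq:strict}.

\subsubsection{Proof of the second part}
When $\Sc_n$ is non-empty, let $\alpha_{k,n}\triangleq\inf\{z_k:z\in\Sc_n\}$. Along any sequence of good realizations, we can extract $H$ together with limits $a^{(1)},\dots,a^{(K)}$ of points of $\Sc_n$ such that $\alpha_{k,n}\to a_k^{(k)}$ for each $k$.

We set $z^{(K)}\triangleq a^{(K)}$, and for $k=K-1,\dots,1$ we define
\begin{equation}
z^{(k)}\triangleq a^{(k)}+e^{-t_kD}\big(z^{(k+1)}-a^{(k)}\big),\quad t_k\triangleq\frac1{w_k\sqrt\rho}.
\end{equation}
By Lemma \ref{lem:flow}, each $z^{(k)}$ is a zero of $H$. The step with index $k$ brings coordinate $k$ within $2Le^{-1/\sqrt\rho}$ of $a_k^{(k)}$, and it moves each coordinate $l>k$ by at most $2L\sqrt\rho$. Hence $z_k^{(1)}=a_k^{(k)}+O(L\sqrt\rho)$ for every $k$.

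Applying \eqref{eq:halfspace} to $z^{(1)}$, we conclude that $\sum_kc_k\alpha_{k,n}\ge-b-O(L\sqrt\rho)$ for all large $n$ and all good realizations. Since $Z\in\Sc_n$ implies $Z_k\ge\alpha_{k,n}$ for every $k$, \eqref{eq:pcS} gives
\begin{equation}
p_c\le\Psi\big(b+O(L\sqrt\rho)\big)+\PP[Z\notin\Bc]+o(1).
\end{equation}
Setting $b=b^*(\epsilon)-\eta$, and choosing $L$ large and then $\rho$ small, we obtain $\limsup p_c<1-\epsilon$. This proves \eqref{eq:limit}.

\end{document}
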